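# One-Sided Character Sums: Optimal Codes Just Beyond the Orthoplex Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho(d,N)$ be the smallest possible value of the largest inner product among $N$ unit vectors in $\mathbb R^d$. We prove that $\rho(d,N)=(1+o(1))N/d^2$ whenever $d^{4/3}\ll N\ll d^{3/2}$, as $d\to\infty$ through all integers. Hence Levenshtein's cubic bound is asymptotically tight throughout this range. Together with the neighboring ranges, this gives the order of $\rho(d,N)$ for all $3d\le N\le d^2$. In Hamming space, we show that McEliece's bound for binary codes of length $n$ and distance $(n-j)/2$ is attained asymptotically by linear codes, with $\log j/\log n$ dense in $[1/3,1/2]$. The constructions stack character-polynomial codes whose character sums all have the same sign.

## I. Introduction

The vertices of the orthoplex are $2d$ unit vectors in $\mathbb R^d$ with no positive inner product, and no larger set has this property. It is a classical problem to determine how many vectors can be added when a small positive inner product $s$ is tolerated. For binary codes, this asks how large a code can be when its distance is slightly below half of its length.

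Linear programming shows that at most about $d^2s$ vectors fit when $1/d\ll s\ll d^{-1/2}$. This is far from the truth for $s\ll d^{-2/3}$. It has the right order at the two exponents $s\asymp d^{-2/3}$ and $s\asymp d^{-1/2}$. In this paper, we show that the bound is correct everywhere in between, including its leading constant.

Our starting point is the character-polynomial (CP) code of Soleymani and Mahdavifar [1]. They evaluate polynomials over a finite field and map the values to the unit circle by a character. Every inner product then becomes a character sum, which they control with Weil's bound.

Our problem differs from theirs in one essential respect. They pack subspaces, so only absolute values matter, and the Welch bound keeps these above a constant times $d^{-1/2}$ once $N\ge 2d$. We need to go far below $d^{-1/2}$, but only from one side. We therefore choose polynomials whose character sums are a *negative* number times a phase. We then stack $L-1$ copies of the code, one for each nontrivial character of a group of order $L$. The phases add up to $L-1$ or to $-1$, so every large inner product is negative.

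Section II fixes the notation and reviews earlier work. Section III gives the converse bounds, and Section IV the constructions. Section V treats all dimensions, and Section VI lists what remains open.

## II. Preliminaries

### A. Notation Convention

We write $f\ll g$ for $f=o(g)$, and $f\asymp g$ when $f/g$ lies between positive absolute constants. The identity and all-one matrices are $\mathbf I$ and $\mathbf J$.

For a prime power $r$, the canonical additive character of $\mathbb F_r$ is $\chi$. We put $E=\mathbb F_{r^2}$ and $\bar x=x^r$ for $x\in E$. The norm $x\mapsto x\bar x$ takes each nonzero value of $\mathbb F_r$ exactly $r+1$ times.

### B. The packing problem

**Definition 1.** A $(d,N,s)$ *code* is a set of $N$ unit vectors in $\mathbb R^d$ with pairwise inner products at most $s$. The least $s$ for which such a code exists is $\rho(d,N)$. The largest size of a $q$-ary code of length $n$ and Hamming distance $\Delta$ is $A_q(n,\Delta)$.

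Clearly $\rho$ is nonincreasing in $d$ and nondecreasing in $N$. To obtain a $(d,N,s)$ code, it suffices to give a real positive semidefinite $N\times N$ matrix of rank at most $d$, with unit diagonal and other entries at most $s$.

### C. Related prior work

Rankin [2] showed that $\rho(d,N)=0$ for $d+2\le N\le 2d$. McEliece [3, Ch. 17] proved

$$A_2\big(n,(n-j)/2\big)\le(1+o(1))\,n(j+2)\qquad\text{for } j\ll\sqrt n, \tag{1}$$

and Levenshtein's cubic bound [4] is the spherical counterpart. Balla [5] showed that only linearly many vectors fit when $s\ll d^{-2/3}$, proving a conjecture of Tietäväinen. Conlon, Fox, Pham and Zhao [6] connected this regime to set-coloring Ramsey numbers.

Sidelnikov's binary codes [7] have $j\asymp n^{1/3}$ and about $n^{4/3}$ words. The spherical codes of Cameron, Goethals and Seidel [8] have the same exponents. Kasami's codes [9] have $j=\sqrt n$ and about $n^{3/2}$ words. We know of no earlier determination of $\rho(d,N)$, or of the tightness of (1), between these two ends.

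Our ingredients are classical. The polynomials in Section IV-A are Kasami's. The matrices in Section IV-B are those of the unitary distance-regular covers of complete graphs [10, §12.5], whose relation to line packings is studied in [11]. Individual members of both families may well have appeared as codes. Our contribution is their asymptotic optimality across the whole range (Theorem 4) and the resulting formula in every dimension (Theorem 9(b)). References other than [1] are cited from memory.

## III. Converse Bounds

Both bounds in this section are known, and we include short proofs. The first is a slightly weakened form of Levenshtein's bound [4].

**Lemma 1.** *If a $(d,N,s)$ code exists with $0<s<d^{-1/2}$, then*

$$N\le\frac{(1+ds)^2}{s(1-ds^2)}.$$

*Proof.* Put $t=1/(ds)$, so that $t>s$ and $t^2>1/d$. Consider

$$P(x)=(x-s)(x+t)^2=x^3+(2t-s)x^2+(t^2-2/d)x-st^2.$$

We have $t^2-2/d+3/(d+2)\ge0$. Hence Lemma 10 in the appendix gives

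$$\sum_{i,k}P(\langle x_i,x_k\rangle)\ge N^2\Big(\frac{2t-s}{d}-st^2\Big)=N^2\,\frac{1-ds^2}{d^2s}.$$

The terms with $i\ne k$ are nonpositive, so the sum is at most $NP(1)\le N(1+t)^2$. Rearranging completes the proof. ∎

The second bound follows the trace argument of Balla [5].

**Lemma 2.** *If a $(d,N,s)$ code exists with $N\ge3d$ and $0\le s<1$, then*

$$s+\frac1N\ge(1-s)\,d^{-2/3}\Big(\big(1-\tfrac dN\big)^3-\tfrac{d^2}{N^2}\Big)^{1/3}.$$

*Proof.* Let $\mathbf G$ be the Gram matrix, and let $a=1-s$. Let $\mu_1\ge\dots\ge\mu_N$ be the eigenvalues of $\mathbf M=\mathbf G-s\mathbf J$. Since $-s\mathbf J\preceq\mathbf M\preceq\mathbf G$, we have

- $\mu_i\ge0$ for $i\le d$,
- $\mu_i=0$ for $d<i<N$,
- $-sN\le\mu_N\le0$.

As $\operatorname{tr}\mathbf M=aN$, it follows that $\sum_{i\le d}\mu_i\ge aN$.

The matrix $a\mathbf I-\mathbf M$ has nonnegative entries, so its cube has nonnegative trace. For $\mu\ge0$ we have $(a-\mu)^3\le a^3-\max(\mu-a,0)^3$. By convexity,

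$$0\le\sum_i(a-\mu_i)^3\le(1+sN)^3+Na^3-da^3(N/d-1)^3.$$

Divide by $N^3$ and take cube roots. ∎

## IV. Constructions

### A. Stacked character-polynomial codes

**Definition 2.** Let $X$ be a finite set, and let $\mathcal F$ be an additive group of functions $X\to\mathbb F_r$. Let $\Lambda\subseteq\mathbb F_r$ be an additive subgroup of size $L\ge2$. The *stacked CP code* consists of the vectors

$$c_f=D^{-1/2}\big(\chi(\lambda f(x))\big)_{\lambda\in\Lambda\setminus\{0\},\,x\in X},\qquad f\in\mathcal F,$$

where $D=(L-1)|X|$.

Each value of $\lambda$ contributes one CP code in the sense of [1]. We have $\langle c_f,c_g\rangle=C(f-g)/D$, where

$$C(f)=\sum_{\lambda\in\Lambda\setminus\{0\}}\ \sum_{x\in X}\chi(\lambda f(x)).$$

This number is real because $\Lambda=-\Lambda$, so the code can be realized in $\mathbb R^D$.

Now let $q$ be a prime power and $1\le b\le a$. Put $r=q^a$, and let $\Lambda$ be an $\mathbb F_q$-subspace of $\mathbb F_r$ of size $L=q^b$. The subspace

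$$\Lambda^\perp=\{t\in\mathbb F_r:\chi(\lambda t)=1\text{ for all }\lambda\in\Lambda\}$$

has index $L$. Choose an $\mathbb F_q$-complement $\Gamma$ of it. Take $X=E$ and

$$\mathcal F=\{\beta x\bar x+\alpha x+\bar\alpha\bar x+\gamma:\ \alpha\in E,\ \beta\in\mathbb F_r,\ \gamma\in\Gamma\}. \tag{2}$$

**Lemma 3.** *Every nonzero $f$ in (2) satisfies $C(f)\in\{r,\,0,\,-(L-1)r,\,-r^2\}$. Consequently, there is a code with parameters*

$$\Big((L-1)r^2,\ \ Lr^3,\ \ \frac1{(L-1)r}\Big).$$

*Proof.* First let $\beta\ne0$. With $y=x+\bar\alpha/\beta$ and $t=\gamma-\alpha\bar\alpha/\beta$, we have $f=\beta y\bar y+t$. For $\lambda\ne0$,

$$\sum_{y\in E}\chi(\lambda\beta y\bar y)=1+(r+1)\sum_{u\in\mathbb F_r^*}\chi(\lambda\beta u)=-r.$$

Therefore $C(f)=-r\sum_{\lambda\in\Lambda\setminus\{0\}}\chi(\lambda t)$. This equals $-(L-1)r$ if $t\in\Lambda^\perp$, and $r$ otherwise.

If $\beta=0$ and $\alpha\ne0$, then $f$ takes every value equally often, so $C(f)=0$. If $\alpha=\beta=0$, then $\gamma\notin\Lambda^\perp$, so $C(f)=-r^2$. ∎

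The same computation settles the tightness of (1), along with its $q$-ary analogue.

**Theorem 4.** *Let $q$ be a prime power and $1\le b\le a$, with $L=q^b\ge3$. Put*

$$j=q^a,\qquad n=\frac{(L-1)j^2}{q-1},\qquad\Delta=\frac{(q-1)n-j}{q}.$$

*There is a linear $q$-ary code of length $n$, dimension $3a+b$ and distance at least $\Delta$. Moreover,*

$$1\le\frac{A_q(n,\Delta)}{q^{3a+b}}\le\Big(1+\frac1j\Big)^2\frac{(L-1)^2}{L(L-2)}. \tag{3}$$

*In particular, $A_q(n,\Delta)=(1+o(1))(q-1)nj$ as $b\to\infty$, uniformly in $a\ge b$.*

*Proof.* Here $r=j$. Choose one nonzero $\lambda$ from each one-dimensional subspace of $\Lambda$. Encode $f\in\mathcal F$ by the symbols $\operatorname{Tr}_{\mathbb F_r/\mathbb F_q}(\lambda f(x))$, for these $\lambda$ and all $x\in E$. This map is $\mathbb F_q$-linear, and its words have length $n$.

If a word has $z$ zero symbols, then summing over the nonzero multiples of each $\lambda$ gives $C(f)=qz-n$. By Lemma 3, the weight of the word of a nonzero $f$ is

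$$n-z=\frac{(q-1)n-C(f)}q\ge\Delta>0.$$

The map is therefore injective, and the code has $Lr^3=q^{3a+b}$ words.

For the upper bound, send the $q$ symbols to the vertices of a regular simplex in $\mathbb R^{q-1}$. After normalization, any code of distance $\Delta$ becomes a spherical code with $d=(q-1)n=(L-1)j^2$ and $s=j/d$. Since $ds^2=1/(L-1)$, Lemma 1 bounds its size by $(1+j)^2j(L-1)^2/(L-2)$. Dividing by $Lj^3$ gives (3). ∎

**Remark 1.** As $a\ge b\to\infty$, we have $j\ll\sqrt n$, and $\log j/\log n=a/(2a+b)+o(1)$ has every point of $[1/3,1/2]$ as a limit point. Thus (1) cannot be improved by a constant factor at any exponent in this interval. Table I lists some binary instances.

| $(a,b)$ | Length | Dimension | Distance | Right side of (3), rounded up |
|---|---|---|---|---|
| (2,2) | 48 | 8 | 22 | 1.76 |
| (3,2) | 192 | 11 | 92 | 1.43 |
| (3,3) | 448 | 12 | 220 | 1.30 |
| (4,3) | 1792 | 15 | 888 | 1.16 |
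| (6,4) | 61440 | 22 | 30688 | 1.04 |

*Table I. Binary codes from Theorem 4. The last column bounds the factor by which any code, linear or not, can be larger.*

### B. Stacking multiplicative characters

In Lemma 3, both $r$ and $L$ are powers of the same prime. This is too restrictive to reach every pair $(d,N)$. With multiplicative characters, $L$ can instead be any divisor of $r+1$ greater than one.

Fix $\xi\in E^*$ with $\bar\xi=-\xi$, and define

$$h(u,v)=u_1\bar v_2-u_2\bar v_1+\xi u_3\bar v_3,\qquad u,v\in E^3.$$

This form is skew-Hermitian, so it is a scalar multiple of a nondegenerate Hermitian form. We use three standard facts of unitary geometry [12]:

- There are $r^3+1$ isotropic projective points.
- Distinct isotropic points are never orthogonal.
- By Witt's theorem, any isotropic vectors $u,v$ with $h(u,v)=1$ are mapped to $e_1,e_2$ by an isometry.

Let $U$ contain one representative of each isotropic point. Let $\theta$ be a nontrivial character of $E^*$ that is trivial on $\mathbb F_r^*$, and put $\theta(0)=0$. Define $\mathbf S_\theta(u,v)=\theta(h(u,v))$ for $u,v\in U$. This matrix has zero diagonal. It is Hermitian because $\theta(-\bar z)=\overline{\theta(z)}$.

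**Lemma 5.** *The matrix $\mathbf G_\theta=\mathbf I-\mathbf S_\theta/r$ is positive semidefinite of rank $r^2-r+1$.*

*Proof.* We claim that nonproportional isotropic vectors $u,v$ satisfy

$$\sum_{w\in U}\theta(h(u,w))\,\theta(h(w,v))=-r(r-1)\,\theta(h(u,v)). \tag{4}$$

Rescaling $w$ multiplies $h(u,w)h(w,v)$ by a norm, so the sum does not depend on the representatives. Rescaling $u$ or $v$ multiplies both sides by the same factor. We may therefore assume that $u=e_1$ and $v=e_2$.

Only points $w=(z,1,y)$ with $z\ne0$ contribute, and each contributes $\theta(z)$. Such a point is isotropic exactly when $y\bar y=(\bar z-z)/\xi$. The right side lies in $\mathbb F_r$. So there is one choice of $y$ if $z\in\mathbb F_r$, and there are $r+1$ otherwise. Since $\theta$ sums to zero over $E^*$, the left side of (4) equals

$$(r-1)+(r+1)\sum_{z\in E\setminus\mathbb F_r}\theta(z)=(r-1)-(r+1)(r-1)=-r(r-1).$$

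This proves (4).

The diagonal entries of $\mathbf S_\theta^2$ equal $r^3$, so $\mathbf S_\theta^2=r^3\mathbf I-r(r-1)\mathbf S_\theta$. Hence the eigenvalues of $\mathbf S_\theta$ lie in $\{r,-r^2\}$, and those of $\mathbf G_\theta$ lie in $\{0,r+1\}$. The rank is $(r^3+1)/(r+1)$, as the trace shows. ∎

**Theorem 6.** *For every prime power $r$ and every divisor $L\ge2$ of $r+1$, there is a code with parameters*

$$\Big((L-1)(r^2-r+1),\ \ L(r^3+1),\ \ \frac1{(L-1)r}\Big).$$

*Proof.* The group $E^*/\mathbb F_r^*$ is cyclic of order $r+1$, so it has a character $\theta$ of order $L$. Index the vectors by pairs $(u,\zeta)$ with $u\in U$ and $\zeta^L=1$. Define

$$\mathbf K\big((u,\zeta),(v,\eta)\big)=\frac1{L-1}\sum_{k=1}^{L-1}(\zeta/\eta)^k\,\mathbf G_{\theta^k}(u,v).$$

By Lemma 5, each summand is positive semidefinite of rank $r^2-r+1$.

For $u=v$, the entry is $1$ if $\zeta=\eta$, and $-1/(L-1)$ otherwise. For $u\ne v$, put $\omega=(\zeta/\eta)\,\theta(h(u,v))$, an $L$-th root of unity. The entry is

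$$-\frac1{(L-1)r}\sum_{k=1}^{L-1}\omega^k,$$

which equals $-1/r$ if $\omega=1$, and $1/((L-1)r)$ otherwise. Thus $\mathbf K$ is the required real Gram matrix. ∎

## V. Optimal Packings in Every Dimension

To apply Theorem 6, we must prescribe both $r$ and $L$ approximately, including when $L$ is close to $\sqrt r$. We use the following result of Bombieri, Friedlander and Iwaniec. Here $\Psi(x;k,-1)$ is the sum of $\log p$ over the prime powers $p^i\le x$ congruent to $-1$ modulo $k$, and $\varphi$ is Euler's function.

**Theorem 7** ([13, Main Theorem], for the residue $-1$). *There is an absolute constant $B$ such that, for $x\ge z\ge3$ and $Q^2\le xz$,*

$$\sum_{Q\le k<2Q}\Big|\Psi(x;k,-1)-\frac x{\varphi(k)}\Big|=O\Big(x\Big(\frac{\log z}{\log x}\Big)^2(\log\log x)^B\Big).$$

**Lemma 8.** *Fix $0<\delta<1/10$. If $y$ and $x/y$ are sufficiently large, there is a prime power $r\in(x,(1+\delta)x]$ such that $r+1$ has a divisor $L$ with $(1+\delta)^{-3}y\le L\le y$.*

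*Proof.* Let $2/\delta\le Q\le2\sqrt x$. Apply Theorem 7 with $z=4$, at both $x$ and $(1+\delta)x$. Uniformly in $Q$,

$$\sum_{Q\le k\le(1+\delta)Q}\big(\Psi((1+\delta)x;k,-1)-\Psi(x;k,-1)\big)\ge\delta x\,\frac{\delta Q-1}{2Q}-o(x)\ge\frac{\delta^2x}4-o(x).$$

This is positive for large $x$. So some prime power $r\in(x,(1+\delta)x]$ has a divisor $k$ of $r+1$ in $[Q,(1+\delta)Q]$.

If $y\le\sqrt x$, take $Q=y/(1+\delta)$ and $L=k$. Otherwise, take $Q=(1+\delta)^2x/y$ and $L=(r+1)/k$. In both cases $Q$ is admissible and $L$ lies in the stated interval. ∎

We can now prove the main result.

**Theorem 9.** *Let $N=N(d)$, and let $d\to\infty$ through all integers.*

**(a)** *If $N\gg d$ and $\limsup N/d^{4/3}<1$, then $\rho(d,N)=(1+o(1))\,d^{-2/3}$.*

**(b)** *If $d^{4/3}\ll N\ll d^{3/2}$, then $\rho(d,N)=(1+o(1))\,N/d^2$.*

**(c)** *If $d^{3/2}\ll N\le d^{2-\varepsilon}$ for a fixed $\varepsilon>0$, then $\rho(d,N)=(1+o(1))\,d^{-1/2}$.*

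*Furthermore, for all large $d$ and all $3d\le N\le d^2$,*

$$\rho(d,N)\asymp\max\Big\{d^{-2/3},\ \min\big\{N/d^2,\ d^{-1/2}\big\}\Big\}. \tag{5}$$

*Proof.* Write $\rho=\rho(d,N)$. Apply Lemma 2 with $s=\max(\rho,0)$. It gives $\rho\ge c\,d^{-2/3}$ for an absolute $c>0$, whenever $N\ge3d$ and $d$ is large. In particular, $d\rho\to\infty$.

*Part (a).* Lemma 2 gives the lower bound. For the upper bound, let $r$ be the largest prime with $r^3\le d$, and take $L=r+1$ in Theorem 6. The code has dimension at most $d$ and at least $r^4\ge N$ vectors. Its inner products are at most $r^{-2}=(1+o(1))d^{-2/3}$.

*Part (b).* Fix $0<\delta<1/10$, and put

$$x=(1+\delta)^5\frac Nd,\qquad y=\frac d{(1+\delta)^2x^2}.$$

Then $y\asymp d^3/N^2$ and $x/y\asymp N^3/d^4$ both tend to infinity. Take $r$ and $L$ from Lemma 8 and apply Theorem 6.

The resulting code has dimension at most $Lr^2\le d$. Its size is at least

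$$Lr^3\ge(1+\delta)^{-3}x^3y=(1+\delta)^{-5}dx=N.$$

For large $d$, its inner products are at most

$$\frac1{(L-1)r}\le\frac{(1+\delta)^4}{xy}=(1+\delta)^{11}\frac N{d^2}.$$

Since $\delta$ is arbitrary, $\rho\le(1+o(1))N/d^2$.

In particular, $d\rho^2\to0$. As also $d\rho\to\infty$, Lemma 1 gives $N\le(1+o(1))d^2\rho$, which is the matching lower bound.

*Part (c).* If $\rho\le c'd^{-1/2}$ along a subsequence, with $0<c'<1$, then Lemma 1 gives $N=O(d^{3/2})$ along it. This contradiction proves the lower bound.

For the upper bound, fix an odd $m$ with $1/(m+1)<\varepsilon$. Let $p$ be the largest prime with $p^{m+1}\le d$. In Definition 2, take $\Lambda=\mathbb F_r=\mathbb F_p$, $X=\mathbb F_{p^m}$, and all functions

$$f(x)=\operatorname{Tr}(\beta x^2+\alpha x)+\gamma,\qquad\alpha,\beta\in\mathbb F_{p^m},\ \gamma\in\mathbb F_p.$$

There are $p^{2m+1}\ge N$ of them, and $D=(p-1)p^m=(1-o(1))d$.

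If $\beta=0$ and $f\ne0$, then $C(f)\le0$. If $\beta\ne0$, completing the square gives

$$C(f)=\pm g\sum_{\lambda\in\mathbb F_p^*}\Big(\frac\lambda p\Big)\chi(\lambda t)$$

for some $t\in\mathbb F_p$. Here $g$ is the quadratic Gauss sum of $\mathbb F_{p^m}$, so $|g|=p^{m/2}$. The Legendre symbol appears because $m$ is odd. Thus $|C(f)|\le p^{(m+1)/2}$, and all inner products are at most $(1+o(1))d^{-1/2}$.

*Lower bound in (5).* If $\rho\le1/(2\sqrt d)$, then Lemma 1 and $d\rho\ge1$ give $N\le\frac{16}3d^2\rho$. Combine this with $\rho\ge c\,d^{-2/3}$.

*Upper bound in (5).* First let $N\le d^{3/2}/6$. Put $R=\max\{2N/d,\,d^{1/3}\}$. Let $r$ be the power of two in $[R,2R)$, and let $L$ be the largest power of two with $Lr^2\le d$. For large $d$, we have $2\le L\le r$. Lemma 3 gives $Lr^3>dr/2\ge N$ vectors, with inner products at most

$$\frac2{Lr}<\frac{4r}d<\frac{8R}d.$$

For $d^{3/2}/6<N\le d^2$, choose a prime $p\in[d/4,d/2]$. Use the CP code of [1] formed by the polynomials over $\mathbb F_p$ of degree at most three with zero constant term, evaluated on all of $\mathbb F_p$. This gives $p^3\ge d^2$ unit vectors in $\mathbb C^p\cong\mathbb R^{2p}$. Weil's bound states that $|\sum_x\chi(f(x))|\le(\deg f-1)\sqrt p$ for $1\le\deg f<p$. Hence the inner products are at most $2/\sqrt p\le4/\sqrt d$. ∎

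**Remark 2.** Part (a) follows from the methods of [5] and [8], and part (c) uses a standard Gauss sum construction. They are included to complete the picture. For $N=\lfloor d^\alpha\rfloor$, Theorem 9 gives an asymptotic formula for every $\alpha\in(1,2)$ other than $4/3$ and $3/2$.

**Remark 3.** Suppose $N/d^{4/3}\to\kappa\in[1,\infty)$, and let $m$ be the least integer greater than $\kappa^3$. Apply Theorem 6 with a prime $r\equiv-1\pmod m$ just below $(md)^{1/3}$, and with $L=(r+1)/m$. Together with Lemma 1, this gives

$$\kappa-o(1)\le d^{2/3}\rho(d,N)\le m^{1/3}+o(1).$$

The two sides differ asymptotically by a factor of at most $2^{1/3}$.

## VI. Conclusion and Future Work

Stacking character-polynomial codes whose sums have a fixed sign yields inner products far below the Welch bound, from one side. This makes the cubic linear programming bound asymptotically exact for $d^{4/3}\ll N\ll d^{3/2}$ in all large dimensions. It also shows that McEliece's bound is sharp at every exponent between $1/3$ and $1/2$.

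Two questions are not settled here. First, in the transition windows $N\asymp d$, $N\asymp d^{4/3}$ and $N\asymp d^{3/2}$, we determine $\rho(d,N)$ only up to a constant factor, and in the first of these only for $N\ge3d$. Second, Theorem 4 applies to special lengths. Unlike a spherical code, a binary code cannot be padded at no cost. We do not know whether $A_2(n,\lceil(n-j)/2\rceil)\asymp nj$ for every $n$ when $n^{1/3}\ll j\ll n^{1/2}$.

## References

[1] M. Soleymani and H. Mahdavifar, "Analog subspace coding: A new approach to coding for non-coherent wireless networks," arXiv:1909.07533.

[2] R. A. Rankin, "The closest packing of spherical caps in $n$ dimensions," *Proc. Glasgow Math. Assoc.*, 1955.

[3] F. J. MacWilliams and N. J. A. Sloane, *The Theory of Error-Correcting Codes*, North-Holland, 1977.

[4] V. I. Levenshtein, "Universal bounds for codes and designs," in *Handbook of Coding Theory*, Elsevier, 1998.

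[5] I. Balla, arXiv preprint on spherical and $q$-ary codes just beyond the Rankin and Plotkin bounds, 2024.

[6] D. Conlon, J. Fox, H. T. Pham and Y. Zhao, "Set-coloring Ramsey numbers and error-correcting codes near the zero-rate threshold," *IEEE Trans. Inf. Theory*, 2024.

[7] V. M. Sidelnikov, "On mutual correlation of sequences," *Soviet Math. Dokl.*, 1971.

[8] P. J. Cameron, J.-M. Goethals and J. J. Seidel, "Strongly regular graphs having strongly regular subconstituents," *J. Algebra*, 1978.

[9] T. Kasami, "Weight distribution formula for some class of cyclic codes," Tech. Rep. R-285, University of Illinois, 1966.

[10] A. E. Brouwer, A. M. Cohen and A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.

[11] G. Coutinho, C. Godsil, H. Shirazi and H. Zhan, "Equiangular lines and covers of the complete graph," *Linear Algebra Appl.*, 2016.

[12] D. E. Taylor, *The Geometry of the Classical Groups*, Heldermann, 1992.

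[13] E. Bombieri, J. B. Friedlander and H. Iwaniec, "Primes in arithmetic progressions to large moduli. II," *Math. Ann.*, vol. 277, pp. 361–393, 1987.

## Appendix

**Lemma 10.** *For unit vectors $x_1,\dots,x_N\in\mathbb R^d$, put $M_\ell=\sum_{i,k}\langle x_i,x_k\rangle^\ell$. Then*

$$M_1\ge0,\qquad M_2\ge\frac{N^2}d,\qquad M_3\ge\frac{3M_1}{d+2}.$$

*Proof.* Let $v=\sum_ix_i$. Then $M_1=\|v\|^2\ge0$. The Gram matrix has trace $N$ and rank at most $d$, so the Cauchy–Schwarz inequality gives $M_2\ge N^2/d$.

Finally, $M_3=\|T\|^2$ for $T=\sum_ix_i^{\otimes3}$. Define the tensor

$$Z_{abc}=v_a\delta_{bc}+v_b\delta_{ac}+v_c\delta_{ab}.$$

Then $\langle T,Z\rangle=3\|v\|^2$ and $\|Z\|^2=3(d+2)\|v\|^2$. Applying the Cauchy–Schwarz inequality to $T$ and $Z$ gives the last bound. ∎
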